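# The Depth of Dominance-Solvable Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many rounds of iterated elimination a typical dominance-solvable game requires. Consider a random two-player $m\times n$ game, with $m\le n$ and $n$ at most polynomial in $m$. Conditional on solvability, the number of iterations is asymptotic to an explicit multiple of $m^{1/3}$. For $n\times n$ games it is about $4.69\,n^{1/3}$, where the constant comes from the Airy function. We also find the curve along which actions disappear, and an expansion of the probability of solvability. Finally, for common payoff distributions, allowing domination by mixed strategies leaves that probability at $n^{-(1+o(1))n}$ in square games.

**Keywords:** Random Games, Dominance Solvability, Depth of Reasoning, Airy Function

## 1. Introduction

**1.1. Overview.** A game is dominance solvable if repeatedly deleting strictly dominated actions leaves each player with one action. Every round of deletion calls for one more level of mutual belief in rationality. The number of rounds thus measures how demanding the prediction is, and experimental subjects seldom complete more than two or three (Nagel, 1995; Costa-Gomes, Crawford, and Broseta, 2001). How many rounds does a typical solvable game need?

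Alon, Rudov, and Yariv (2021), henceforth ARY, raised this question for random games. They answered it when one player has two actions. For larger games they relied on simulations, in which the growth looked close to linear for square games with up to ten actions.

We show that the growth follows a cube-root law. A solvable $m\times n$ game needs $(\iota(m/n)+o(1))m^{1/3}$ iterations with high probability. The explicit function $\iota$ increases from about $3.98$ for very imbalanced games to about $4.69$ for square ones. The required depth of reasoning is therefore unbounded, but far below the worst case of about $2m$. Its order is set by the smaller action set.

We also describe how these games unravel. One player has an action that dominates all but roughly $\sqrt m$ of his alternatives. The two players then remove actions in small alternating batches. The other player's action set shrinks along a deterministic curve.

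The difficulty is that we condition on an event of probability roughly $n^{-m}$, while the number of iterations is decided by factors as mild as $\exp(\Theta(m^{1/6}))$. We therefore compute the logarithm of the probability of solvability to within $o(m^{1/6})$.

**1.2. Literature Review.** The closest work is ARY. They prove that the probability of solvability is $n^{-\Theta(m)}$, and that for square games it lies between $n^{-(n-1)}$ and $n^{-(1/3-o(1))n}$. We use their model and their device of recording dominations by disjoint stars. Pei and Takahashi (2019) count rationalizable and point-rationalizable actions in random games. Johnston, Savery, Scott, and Tarbush (2026) study connectivity and adaptive dynamics. The cost of long elimination arguments is central to the critique by Glazer and Rosenthal (1992) of Abreu and Matsushima (1992). We know of no earlier result on the order of the conditional number of iterations when both action sets grow.

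Our exponential clocks adapt a construction of Sellke (1983) for epidemics. Airy asymptotics are familiar for paths held above a barrier (Ferrari and Spohn, 2005; Ioffe, Shlosman, and Velenik, 2015). They also arise in the probability that a random digraph is acyclic (Dovgal et al., 2024). Our use of Airy sub- and supersolutions follows the approach of Elvey Price, Fang, and Wallner (2021) to compacted trees. We prove the estimates of this kind that we need.

## 2. The Model

**2.1. Random Games.** Row has actions $[m]$ and Column has actions $[n]$. Their payoff matrices $\mathbf R=(r_{ij})$ and $\mathbf C=(c_{ij})$ have independent entries, uniform on $[0,1]$. Outside Section 5 only rankings matter, so any continuous distribution gives the same results.

Row $i'$ *dominates* row $i$ *on* a set $B$ of columns if $r_{i'j}>r_{ij}$ for all $j\in B$. Let $U^R(B)$ be the set of rows that no row dominates on $B$. Define $U^C(A)$ likewise for a set $A$ of rows. Both maps are increasing.

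**2.2. Iterations.** In one *iteration*, both players delete all their currently dominated actions. Let $\pi(m,n)$ be the probability of solvability. Let $I(m,n)$ be the number of iterations, conditional on solvability.

It is convenient to alternate between the players. Put $A_0=[m]$ and
$$B_t=U^C(A_{t-1}),\qquad A_t=U^R(B_t).$$
Since dominance is transitive, $B_t$ is Column's set after $2t-1$ iterations and $A_t$ is Row's set after $2t$. The game is solvable exactly when $T^*=\min\{t:|B_t|=1\}$ is finite. In that case $B_1\supsetneq\dots\supsetneq B_{T^*}$ and
$$2T^*-2\le I(m,n)\le 2T^*\le 2m. \tag{1}$$

## 3. Motivating Example: Elimination against Two Benchmarks

Fix a row $a$ and a column $b$. In the *benchmark procedure*, the players alternate as above but delete only actions dominated by $a$ or by $b$. Denote the resulting sets by $\hat B_t$ and $\hat A_t$. They contain $B_t$ and $A_t$, respectively.

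Give column $j$ the *weight* $w_j=-\ln r_{aj}$, and put $Y_t=\sum_{j\in\hat B_t}w_j$. The weights are independent standard exponentials. Row's side of the procedure depends on the remaining columns only through their total weight, in the following sense.

**Lemma 1.** *Let the clocks $\tau_i$, $i\ne a$, be standard exponentials, independent of each other and of the game, and let $\tau_a=0$. Replacing Row's deletion rule by $\hat A_t=\{i:\tau_i<Y_t\}$ does not change the joint law of $\mathbf C$, the weights, and the sets $(\hat A_t,\hat B_t)_t$.*

Here is a heuristic account of the cube root, for $n$ much larger than $m$. Column $b$ is dominant with probability $n^{-m}$. Letting $l$ other columns beat it, each in one row, multiplies this probability by about $m^l/l!$. The chance that those rows and columns can then be removed is about $4^l/l!$. The product peaks at $l\approx2\sqrt m$.

The numbers of columns removed in successive steps behave like a critical branching process, with a penalty of order $k^2/l$ in the exponent for a batch of size $k$. Keeping such a process near size $k$ costs order $1/k$ per step. Over $l/k$ steps the total cost is of order $k+l/k^2$, which is smallest at $k\asymp l^{1/3}$. This gives $l^{2/3}\asymp m^{1/3}$ steps.

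## 4. Unrestricted Elimination: General Analysis

Fix $p\ge 2$. Throughout this section $m\to\infty$, $m\le n\le m^p$, and $\rho=m/n$. All estimates are uniform in $n$.

Let $-\lambda_0\approx-2.338$ be the largest zero of the Airy function. Put
$$f_0(x)=\operatorname{Ai}(x-\lambda_0),\qquad J=\frac{\int_0^\infty x^{-1}f_0(x)^2\,dx}{\int_0^\infty f_0(x)^2\,dx}\approx0.835,$$
$$\iota(\rho,v)=2^{5/3}J\int_0^v(u^{-1}+\rho u)^{1/3}e^{\rho u^2/3}\,du,\qquad \iota(\rho)=\iota(\rho,1).$$

**4.1. Conditional Iterations.** Our main result is a law of large numbers.

**Theorem 1.** *For every $\varepsilon>0$ there is $c>0$ such that, for large $m$,*
$$\Pr\left(\left|I(m,n)-\iota(\rho)m^{1/3}\right|>\varepsilon m^{1/3}\right)\le e^{-cm^{1/6}}.$$
*In particular, $\mathbb E[I(m,n)]=(\iota(\rho)+o(1))m^{1/3}$.*

Thus players with any fixed depth of reasoning can solve only a vanishing fraction of large solvable games.

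**4.2. Surviving Actions.** The next result says what such players achieve by stopping early.

**Theorem 2.** *For every $\varepsilon>0$ there are $c,C>0$ such that, for large $m$, the following holds with probability at least $1-e^{-cm^{1/6}}$, conditional on solvability.*

1. *One player has at most $C\sqrt{m\ln m}$ undominated actions. If $n\ge m+m^{1/6}$, this player is Column.*
2. *For every $v\in[0,1]$, the fraction of the other player's actions that survive $\lfloor\iota(\rho,v)m^{1/3}\rfloor$ iterations is within $\varepsilon$ of $1-v^2$.*

When $\rho\to0$, a fraction $1-z^3$ of Row's actions remains after a fraction $z$ of the iterations. Halfway through, she still has seven eighths of them.

**4.3. Dominance Solvability.** The proof also yields an expansion of $\pi(m,n)$. Put
$$\kappa(\rho)=4\int_0^1e^{\rho u^2/2}\,du,\qquad \nu(\rho)=2^{1/3}\lambda_0\int_0^1(u^{-1}+\rho u)^{2/3}e^{\rho u^2/6}\,du.$$

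**Theorem 3.** $\displaystyle \pi(m,n)=n^{-m}\exp\left(\kappa(\rho)m^{1/2}-(\nu(\rho)+o(1))m^{1/6}\right).$

The last term is the one that selects the number of iterations.

**4.4. Structure of Proofs.** In Section A.1 we sum out the payoffs in the benchmark procedure and obtain a weighted Markov chain for the numbers $Y_t$. In Section A.2 we estimate the total weight of its paths. Rewarding or penalizing each step then identifies their typical length.

The rest of the proof shows that solvable games follow a benchmark procedure. In Section A.3 we prove this until $o(\sqrt m)$ columns remain. In Section A.4 we show that a later departure, with $k$ columns left, costs a factor exponentially small in $k$. Other dominating actions therefore enter too late to affect the leading order.

## 5. Rationalizability and Mixed Strategies

Let $\pi^{\rm mix}(m,n)$ be the probability of solvability when mixed strategies may dominate. This is the probability of a unique rationalizable profile (Bernheim, 1984; Pearce, 1984). For square games, ARY place it between $n^{-\Theta(n)}$ and $O(1/n)$, the upper bound coming from Pei and Takahashi (2019). We close this gap for a class of distributions that includes the uniform, normal, and exponential.

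**Theorem 4.** *Let payoffs be independent with a continuous distribution function $P$, whose support is an interval on which $-\ln(1-P)$ is convex. There is $C=C(p)$ such that, for large $m$ and $m\le n\le m^p$,*
$$n^{-(m-1)}\le\pi^{\rm mix}(m,n)\le\left(\frac{C\ln^2m}{m}\right)^m.$$
*In particular, $\pi^{\rm mix}(n,n)=n^{-(1+o(1))n}$.*

## 6. Conclusions

A typical large solvable game has one almost dominant action, yet solving it takes order $m^{1/3}$ rounds. Two questions remain open here: the number of iterations under mixed domination, and the case of $n$ superpolynomial in $m$.

## Appendix – Proofs

We allow $m/2\le n\le m^p$, so that $\rho\le2$. The wider range lets us exchange the players at the end. Positive constants $c,C$ may change from line to line and may depend on parameters fixed before $m\to\infty$. We omit rounding, and write $(n)_k=n(n-1)\cdots(n-k+1)$.

### A.1. The benchmark procedure as a Markov chain

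**Proof of Lemma 1.** Fix $\mathbf C$ and the weights. A candidate sequence $\hat A_1\supseteq\dots\supseteq\hat A_T\ni a$ determines the sets $\hat B_t$ and the numbers $Y_t$. Under either rule the rows $i\ne a$ are independent, and a row fails the test of step $t$ with probability $e^{-Y_t}$. These failure events increase with $t$. With $Y_0=\infty$, the sequence therefore has probability
$$(1-e^{-Y_T})^{|\hat A_T|-1}\prod_{t\le T}(e^{-Y_t}-e^{-Y_{t-1}})^{|\hat A_{t-1}\setminus\hat A_t|}$$
under both rules. ∎

We next change coordinates. For $y\ge0$ define
$$g(y)=\exp(\rho e^{-y}),\quad q(y)=me^{-y}g(y),\quad s(y)=\int_y^\infty\sqrt q,\quad S=s(0).$$
Define $\sigma$ on $[0,S]$ by $\sigma(s(y))=\sqrt{q(y)}$ and $\sigma(0)=0$. Put $\beta=\sigma'/\sigma$ and $\Omega(u)=\int_0^u\beta^{2/3}$.

In terms of $v=e^{-y/2}$ we have $\sigma=\sqrt m\,ve^{\rho v^2/2}$, $ds=2\sqrt m\,e^{\rho v^2/2}dv$, and $\sigma'=(1+\rho v^2)/2$. Hence
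$$\tfrac12\le\sigma'\le\tfrac32,\qquad \frac1{3s}\le\beta(s)\le\frac3s,\qquad|\beta'|\le C\beta^2, \tag{2}$$
$$2S=\kappa(\rho)m^{1/2},\qquad\lambda_0\Omega(S)=\nu(\rho)m^{1/6},\qquad2J\int_0^{s(y)}\beta^{1/3}=\iota(\rho,v)m^{1/3}. \tag{3}$$

For a step from $s$ to $s'>s$, put
$$\xi=s'-s,\quad\alpha=\int_s^{s'}\frac{\sigma(u)}{\sigma(s')}\,du,\quad\chi=\int_s^{s'}\frac{\sigma(s)}{\sigma(u)}\,du,\quad D=2\xi-\alpha-\chi.$$
Here $\chi=0$ if $s=0$. By (2),
$$\alpha,\chi\le\xi,\qquad D\ge\xi-\alpha\ge\frac{\xi^2}{6s'},\qquad\chi\ge\frac s3\ln\Big(1+\frac{3\xi}s\Big). \tag{4}$$
Write $s_0=0$ and $s_t=s(Y_t)$. Let $\alpha_t,\chi_t,D_t$ refer to the step from $s_{t-1}$ to $s_t$.

Let $\Xi_\alpha$ be the sum of a Poisson$(\alpha)$ number of independent standard exponentials. Its mean is $\alpha$, its variance is $2\alpha$, and $\mathbb E|\Xi_\alpha-\alpha|^3\le C(\alpha+\alpha^{3/2})$. On $(0,\infty)$ it has density $e^{-\alpha-x}\mathcal K(\alpha,x)$, where
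$$\mathcal K(\alpha,x)=\sum_{k\ge1}\frac{\alpha^kx^{k-1}}{k!\,(k-1)!}.$$

Define a measure $\mathbb Q$ on paths as follows. Give $Y_1$ Lebesgue measure on $(0,\infty)$. Given the past, draw $\Xi_{\alpha_t}$ and set $Y_{t+1}=Y_t-\Xi_{\alpha_t}/\sigma(s_t)$. The path dies unless $0<Y_{t+1}<Y_t$. If it survives, then $\chi_{t+1}=\Xi_{\alpha_t}$.

Let $\mathbb Q_T$ denote integration over paths alive at time $T$. The first transition succeeds with probability at most $s_1$, so $\mathbb Q_T[1]\le\int_0^Ss\,ds/\sigma(s)\le2S$ for $T\ge2$.

In the game, let $\mathcal E_T$ be the event that
$$|\hat B_1|\le m^{0.55},\qquad \hat B_1\supsetneq\dots\supsetneq\hat B_T,\qquad Y_T\le\ln^5m.$$
It is empty for $T>m^{0.55}$. Below, $\Phi$ is any nonnegative measurable function of $(s_1,\dots,s_T)$.

**Lemma 2.** *Put $\mu=\sigma(S)(S-s_{T-1})$. For $0<\zeta\le2$,*
$$\mathbb E\big[\zeta^{|\hat B_T|}\Phi;\mathcal E_T\big]\le n^{-m}e^{Cm^{0.1}}\,\mathbb Q_T\Big[\Phi\,e^{s_{T-1}+s_T-\sum_{t<T}D_t+2\sqrt{\zeta\mu Y_T}};\,Y_T\le\ln^5m\Big]. \tag{5}$$
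*Moreover,*
$$\pi(m,n)\ge n^{-m}e^{-Cm^{0.1}}\Big(\sum_T\mathbb Q_T\big[e^{2s_{T-1}-\sum_{t<T}D_t-Y_1}\big]-1\Big). \tag{6}$$

**Proof.** *Blocks.* Use the clocks of Lemma 1. Say that row $i$ *protects* column $j$ if $c_{ij}>c_{ib}$. Assign each column of $\hat B_1\setminus\{b\}$ to its protector with the smallest clock, and assign $b$ to $a$. The columns assigned to one row form a *block*, whose *threshold* is that row's clock. A block belongs to $\hat B_{t+1}$ exactly when its threshold is below $Y_t$. Rows with no block are *idle*.

Let the thresholds be $0=y_0<y_1<\dots<y_r$. Let block $k$ contain $d_k$ columns other than $b$. Put $l=\sum_k d_k$ and $l(y)=\sum_{y_k<y}d_k$.

A specified configuration of blocks imposes one condition on each row. A row with clock $y$ must protect the columns other than $b$ in its own block. It may protect the $l(y)$ columns of lower threshold, and it must protect no others. For an idle row this has probability $1/(n-l(y))$. For the owner of block $k$ it has probability $d_k!/(n-l(y_k))_{d_k+1}$. Summing over labels, the density of the thresholds and sizes is
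$$\frac{(n-1)_l\,(m-1)_r}{\prod_{k=0}^r(n-l(y_k))_{d_k+1}}\ \prod_{k=1}^re^{-y_k}\left(\int_0^\infty\frac{e^{-y}\,dy}{n-l(y)}\right)^{m-1-r}.$$
The integral equals $n^{-1}\exp\big(n^{-1}\sum_kd_ke^{-y_k}+O(l^2/n^2)\big)$. For $l\le m^{0.55}$ the density is therefore
$$n^{-m}e^{O(m^{0.1})}\,g(0)^{d_0}\prod_{k=1}^rme^{-y_k}g(y_k)^{d_k}. \tag{7}$$
Given the blocks, their total weights $W_k$ are independent gamma variables, with shape $d_k$ for $k\ge1$ and shape $d_0+1$ for $k=0$.

*Upper bound.* For a block deleted before $\hat B_T$, summing over its size gives the factor $q(y_k)e^{(g(y_k)-1)W_k}$. Such a block satisfies $V_k:=W_0+\dots+W_k\le y_k$. Since $g$ decreases, the sum of $(g(y_k)-1)W_k$ over deleted blocks is at most $\int_0^\infty(g-1)\le C$.

The blocks of $\hat B_t\setminus\hat B_{t+1}$ have thresholds in $[Y_t,Y_{t-1})$ and total weight $Y_t-Y_{t+1}$. Integrate $\prod q(y_k)$ over their ordered thresholds and their weights, and sum over their number. The result is
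$$\mathcal K\Big(\int_{Y_t}^{Y_{t-1}}q,\ Y_t-Y_{t+1}\Big)\,dY_{t+1}=\mathcal K(\alpha_t,\chi_{t+1})\,d\chi_{t+1}.$$
This is the transition law of $\mathbb Q$ multiplied by $e^{\alpha_t+\chi_{t+1}}$. Also,
$$\sum_{t<T}(\alpha_t+\chi_{t+1})=2s_{T-1}+\chi_T-\sum_{t<T}D_t,\qquad 0\le\chi_T\le s_T-s_{T-1}. \tag{8}$$

The blocks of $\hat B_T$ have thresholds below $Y_{T-1}$ and total weight $Y_T$. Insert a factor $\zeta$ per column and sum over sizes. Block $0$ contributes at most $2e^{CW_0}$, and any other block at most $\zeta q(y_k)e^{CW_k}$. Since $\int_0^{Y_{T-1}}q\le\mu$, together they contribute at most
$$2e^{CY_T}\sum_{k\ge0}\frac{(\zeta\mu Y_T)^k}{k!^2}\le2e^{CY_T+2\sqrt{\zeta\mu Y_T}}.$$
This proves (5).

*Lower bound.* If the procedure reaches $\{b\}$, the game is solvable. Keep only such configurations with $d_0=0$ and $d_k=1$ for all $k\ge1$. Apart from the prefactor in (7), their density is $e^{-Y_1}\prod q(y_k)$. By the same integration and (8), its total integral is at least the sum in (6).

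We must discard $r>m^{0.55}$, where (7) is unavailable. As $V_k\le y_k$, we have $q(y_k)\le Cme^{-y_k/2}e^{-V_k/2}$. Both sequences $(y_k)$ and $(V_k)$ increase, so the discarded integral is at most $\sum_{r>m^{0.55}}(Cm)^r/r!^2\le1$. ∎

Define
$$\mathbb W_T[\Phi]=\mathbb Q_T\big[\Phi\,e^{-\sum_{t<T}D_t-(S-s_{T-1})/10}\big].$$

**Lemma 3.** *(a) With $k=|\hat B_T|$,*
$$\mathbb E\Big[\big((\tfrac34)^k+(\tfrac32)^ke^{-mY_T/4}\big)\Phi;\ \mathcal E_T,\,Y_T\le0.01\Big]\le n^{-m}e^{2S+Cm^{0.1}}\,\mathbb W_T[\Phi;Y_T\le0.01].$$

*(b) Let $\ell\le\sqrt m/(\ln m)^{1/5}$. The probability that, for some $T$, $\mathcal E_T$ holds and $|\hat B_T|\le\ell$ is at most $n^{-m}(4/3)^\ell e^{2S+Cm^{0.1}}$. The probability that this happens with $Y_T>0.01$ is at most $n^{-m}e^{2S-c\sqrt m}$.*

**Proof.** (a) We have $Y_T\le(S-s_T)/\sigma(s_T)$ and $\sigma(S)/\sigma(s_T)\le e^{3Y_T/2}\le1.02$. Thus, for $\zeta=3/4$,
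$$2\sqrt{\zeta\mu Y_T}\le0.9\,(2S-s_{T-1}-s_T).$$
For $\zeta=3/2$ we have $2\sqrt{\zeta\mu Y_T}\le(S-s_{T-1})/2+3\sigma(S)Y_T$, and $3\sigma(S)\le m/4$. Apply (5) in both cases.

(b) For $Y_T\le0.01$, use (a) and Markov's inequality. For $Y_T>0.01$, use (5) with $\zeta=\ln^{-6}m$. Both $\ell\ln(1/\zeta)$ and $\sqrt{\zeta\mu Y_T}$ are $o(\sqrt m)$, while $s_{T-1}+s_T\le2S-c\sqrt m$. ∎

### A.2. Airy estimates

Let $N(u)=\#\{1\le t<T:s_t<u\}$.

**Proposition 1.** *The following hold, uniformly in $T\ge2$.*

*(a) $\pi(m,n)\ge n^{-m}\exp\big(2S-\lambda_0\Omega(S)-o(S^{1/3})\big)$.*

*(b) $\mathbb W_T[1]\le\exp\big(-\lambda_0\Omega(S)+o(S^{1/3})\big)$.*

*(c) For every $\varepsilon>0$ there is $c>0$ such that the paths with*
$$\sup_{u\le S}\Big|N(u)-J\int_0^u\beta^{1/3}\Big|>\varepsilon S^{2/3}$$
*have $\mathbb W_T$-mass at most $\exp\big(-\lambda_0\Omega(S)-cS^{1/3}\big)$.*

We first build test functions for the operator
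$$\mathcal Lf=xf''+(\theta+\lambda x-x^2)f.$$
Recall that $f_0''=(x-\lambda_0)f_0$, that $f_0>0$ on $(0,\infty)$, and that $f_0$ has a simple zero at $0$. Define $\phi(0)=0$ and
$$\phi'(x)=f_0(x)^{-2}\int_0^x(J-u^{-1})f_0(u)^2\,du.$$
Then $\phi$ is smooth on $[0,\infty)$. The integral over $(0,\infty)$ vanishes by the definition of $J$. The standard asymptotics of $\operatorname{Ai}$ therefore show that $\phi'$ is bounded, and that $F_\gamma=f_0e^{\gamma\phi}$ and its first three derivatives vanish at infinity. Differentiating gives
$$\mathcal LF_\gamma=\big[\theta-\gamma+x(\lambda-\lambda_0+\gamma J+\gamma^2\phi'^2)\big]F_\gamma.$$

Fix a small $\eta>0$. We use two choices of parameters, test function $f$, and scale $h$.

- *Upper case.* Given $\theta$, take $\gamma=\theta+\eta$, $\lambda=\lambda_0-\gamma J-\gamma^2\|\phi'\|_\infty^2$, $f=F_\gamma+\delta\psi$, and $h=\beta^{1/3}$.
- *Lower case.* Take $\theta=0$, $\gamma=-\eta$, $\lambda=\lambda_0+\eta J$, $f=F_\gamma-\delta\psi$, and $h(s)=\big(\beta(s)+\eta/(S-s)\big)^{1/3}$.

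Here $\psi$ is smooth and nondecreasing. It vanishes near $0$ and wherever $\theta+\lambda x-x^2>0$, and it equals $1$ for large $x$. For small $\delta>0$ we have $\delta\mathcal L\psi\le\delta x\psi''\le\eta F_\gamma/2$.

In the upper case, it follows that $\mathcal Lf\le-\eta F_\gamma/2$, and $f\asymp\min(x,1)$. In the lower case, $\mathcal Lf\ge\eta F_\gamma/2$, and $f^+=\max(f,0)$ has bounded support. In both cases (2) shows that $1/s\le3h(s)^3$ and that $h^{-3}$ is Lipschitz, uniformly in $m$ and $n$.

**Lemma 4.** *Let $s_*$ be a sufficiently large constant. For a step from $s\ge s_*$ to $s'<S$, put $x=h(s)\chi$ and*
$$H=\exp\Big(-D+\theta h(s)+\lambda\int_s^{s'}h^2\Big)\,\mathbb Ef^+\big(h(s')\Xi_\alpha\big).$$
*In the upper case, $H\le f(x)$. In the lower case, $H\ge f^+(x)$ provided $s\le S-s_*$.*

**Proof.** Write $h=h(s)$, which is small when $s_*$ is large, and $x'=h(s')\alpha$.

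First suppose $x\le L$ for a constant $L$. By (4), $\xi=O(1/h)$. So $\sigma$ and $h(\cdot)$ vary by a factor $1+O(h^2)$ along the step. Consequently
$$x'=x(1+O(h^2)),\qquad\int_s^{s'}h^2=hx+O(h^3),\qquad D=(1+O(h^2))\,\xi\int_s^{s'}\beta.$$
Thus $D\le hx^2+O(h^3)$, with equality in the upper case. Taylor's theorem and the moments of $\Xi_\alpha$ give
$$\mathbb Ef(h(s')\Xi_\alpha)=f(x)+hxf''(x)+O(h^{3/2}x).$$
Since $f(x)=O(x)$, in the upper case we obtain
$$H=f(x)+h\,\mathcal Lf(x)+O(h^{3/2}x).$$
In the lower case the same expression is a lower bound for $H$. As $F_\gamma(x)\ge cx$ on $[0,L]$, the term $h\mathcal Lf$ dominates the error. This proves both claims for $x\le L$. It completes the lower case if $[0,L]$ contains the support of $f^+$.

In the upper case, suppose next that $x>L\ge1$ and $\xi\le s$. Then $x\asymp h\xi\asymp x'$ and $|x'-x|\le Cx\xi/s\le Ch^2x^2$. By (4), $D\ge hx^2/36$. Since $f'$ and $f''$ are bounded and $f(x)\ge c$,
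$$\ln(H/f(x))\le-hx^2/36+Chx+Ch^2x^2,$$
with $C$ independent of $L$. This is negative once $L$, and then $s_*$, are large.

Finally, if $\xi>s$, then (4) gives $x\ge1$ and $D\ge\xi/12$. Hence $\ln(H/f(x))\le-\xi/12+Ch^2\xi+C<0$. ∎

**Proof of Proposition 1.** *Part (a).* Use the lower case, and start with $s_1\in[s_*,s_*+1]$. These starting points have $\mathbb Q$-mass at least $c$, and they satisfy $e^{-Y_1}\ge c/m$.

Kill the path whenever $f(h(s_t)\Xi_{\alpha_t})\le0$. For $s_t\in[s_*,S-s_*]$, any other draw gives a step of length $O(1/h(s_t))=O((S-s_t)^{1/3})$, and so does not overshoot $S$. Stop at the first $T$ with $s_T>S-s_*$. Then $S-s_{T-1}=O(1)$.

Set $M_t=0$ after death, and otherwise
$$M_t=\exp\Big(-\sum_{k\le t}D_k+\lambda\int_0^{s_t}h^2\Big)\,\mathbb Ef^+\big(h(s_t)\Xi_{\alpha_t}\big),$$
where the expectation is over $\Xi$ only. By Lemma 4, the stopped process is a bounded submartingale, and $M_1\ge c$. Each step is fatal with probability at least $e^{-S}$, so the path dies or stops almost surely. Optional stopping gives
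$$\sum_T\mathbb Q_T\big[e^{2s_{T-1}-\sum_{t<T}D_t-Y_1}\big]\ge\frac cm\exp\Big(2S-\lambda\int_0^Sh^2\Big).$$
Now $\int_0^Sh^2\le\Omega(S)+3\eta^{2/3}S^{1/3}$. Apply (6) and let $\eta\to0$.

*Parts (b) and (c).* Fix a small $\theta\ne0$ and $u\in[0,S]$, and put $\eta=\theta^2$. At positions below $u$, use the upper case with parameter $\theta$. At all other positions use it with parameter $0$. Write $\lambda(s)$ and $f_{[s]}$ for the resulting choices at position $s$. Take the same $s_*$ for $\theta$ and $-\theta$.

Let $t_*$ be the first time with $s_t\ge s_*$. For $t\ge t_*$, set $M_t=0$ after death, and otherwise
$$M_t=\exp\Big(-\sum_{k\le t}D_k+\theta\sum_{\substack{t_*\le k<t\\ s_k<u}}h(s_k)+\int_0^{s_t}\lambda h^2\Big)\,\mathbb Ef_{[s_t]}\big(h(s_t)\Xi_{\alpha_t}\big).$$
Lemma 4 gives the supermartingale inequality, except on the single step that crosses $u$. For that step, apply the lemma with the larger of the two values of $\lambda$. The two test functions are comparable, so we lose only a constant factor. Dividing $M_t$ by that constant after the crossing gives a supermartingale.

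By (4), $D_{t_*}\ge(s_{t_*}-s_*)^2/(6s_{t_*})$, so $M_{t_*}\le C$. The paths with $t_*<\infty$ have mass at most $2S+\int_{s_*}^Sds/\sigma\le CS$. Therefore $\mathbb Q[M_{T-1};t_*<T]\le CS$.

We next remove the test function. Since $h\ge cS^{-1/3}$ and $\Pr(\Xi_\alpha\ge1\mid\Xi_\alpha>0)\ge1/e$, we have
$$\Pr(\Xi_\alpha>0)\le CS^{1/3}\,\mathbb Ef_{[s]}(h(s)\Xi_\alpha).$$
Also $\int_s^S\lambda h^2\le(S-s)/10+C$. Put $Z(u)=\sum h(s_k)$, summed over $t_*\le k\le T-2$ with $s_k<u$. We obtain
$$\mathbb W_T\big[e^{\theta(Z(u)-J\Omega(u))};t_*<T\big]\le\exp\big(-\lambda_0\Omega(S)+C_*\theta^2S^{1/3}+O(\ln S)\big), \tag{9}$$
where $C_*$ is an absolute constant.

Paths with $t_*\ge T$ have $\mathbb W_T$-mass at most $2Se^{-(S-s_*)/10}$. Each step from below $s_*$ is fatal with probability at least $e^{-s_*}$, so paths with $S^{1/2}<t_*<T$ have mass at most $e^{-cS^{1/2}}$. We may discard both classes. Taking $u=0$ in (9) and letting $\theta\to0$ proves (b).

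For (c), fix a small $\varepsilon'>0$. Apply (9) with $\theta=\pm\varepsilon'/(2C_*)$ and use Markov's inequality, at the points of a finite grid on which $J\Omega$ has increments at most $\varepsilon'S^{1/3}$. By monotonicity,
$$\sup_u|Z(u)-J\Omega(u)|\le2\varepsilon'S^{1/3}$$
outside a set of mass $\exp(-\lambda_0\Omega(S)-cS^{1/3})$.

Finally, $N(u)=\int_{[0,u)}h^{-1}\,dZ+O(t_*)$. By (2), both the supremum and the total variation of $h^{-1}$ are $O(S^{1/3})$. Integration by parts proves (c) when $\varepsilon'$ is small enough. ∎

### A.3. Solvable games follow a benchmark procedure

Call an event *negligible* if its probability is $O\big(n^{-m}e^{2S-m^{1/5}}\big)$. By Proposition 1(a), such an event has probability at most $e^{-m^{1/5}/2}$ conditional on solvability.

**Lemma 5.** *Take $N$ independent uniform points in $[0,1]^d$, ordered coordinatewise.*

*(a) The probability that $K$ specified points are all dominated is at most $N^K(K+1)^{-d}$.*

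*(b) For $l\le N/2$, the probability that a specified point fails to dominate exactly $l$ of the others is at most $N^{-d}\binom{d+l}{l}e^{2l(d+l)/N}$.*

**Proof.** (a) Following ARY, join each specified point to an undominated point above it. This gives disjoint stars with $k_1,k_2,\dots$ leaves, in at most $N^K$ ways. Each choice has probability $\prod_i(k_i+1)^{-d}\le(K+1)^{-d}$.

(b) The specified point dominates a region of volume $e^{-\Gamma}$, where $\Gamma$ is gamma with shape $d$. The probability is at most
$$\frac{N^l}{l!}\,\mathbb E\big[\Gamma^le^{-(N-1-l)\Gamma}\big]\le\binom{d+l}lN^l(N-l)^{-d-l}.\qquad∎$$

List the deleted actions in the order $[n]\setminus B_1$, $A_0\setminus A_1$, $B_1\setminus B_2$, and so on, breaking ties arbitrarily. If $E$ consists of the first $K$ rows in this list, monotonicity gives:
$$\text{every row of }E\text{ is dominated on }U^C([m]\setminus E). \tag{10}$$
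For fixed $E$, the set $U^C([m]\setminus E)$ is independent of $\mathbf R$. Given $\mathbf C$, Lemma 5(a) bounds the probability of (10) by
$$m^KK^{-|U^C([m]\setminus E)|}. \tag{11}$$

Fix $K_1\in[m^{0.92}/2,\,m^{0.92}]$. Say that *Column leads* if some set $E$ of $K_1$ rows satisfies (10) and at least $K_1$ columns are dominated on $[m]\setminus E$. Define *Row leads* symmetrically. In a solvable game, the player who first loses $K_1$ actions in the list leads.

**Proposition 2.** *Outside a negligible event, every solvable game in which Column leads has $|B_1|\le C\sqrt{m\ln m}$, and has benchmarks $a,b$ and a time $2\le t_0\le T^*$ with the following properties. The benchmark procedure agrees with the actual one up to and including $B_{t_0}$, and $Y_{t_0}\le0.01$.*

**Proof.** We discard negligible events one after another.

*Step 1. Column's benchmark.* Fix a set $E$ witnessing that Column leads. The union bound over $E$ costs a factor $m^{K_1}$. Put $A=[m]\setminus E$, $d=m-K_1$, and $k=m^{0.9}$. For now, columns are compared on $A$.

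Let $v_j=\prod_{i\in A}c_{ij}$. Call column $j$ *strong* if $v_j\ge e^{-m^{0.2}}$, and *weak* otherwise. If $k$ columns are dominated by weak columns, we can choose their dominators to be maximal among weak columns, and hence outside those $k$. This event has probability at most $n^{2k}e^{-km^{0.2}}$, and we discard it. By (11) we may also assume $|U^C(A)|\le2pm$. So all but $Cm$ columns are dominated by strong columns.

Suppose there are $r\ge2$ strong columns. Let $Q$ be the volume that none of them dominates. Increasing events in a product measure are positively correlated (Harris, 1960), so $Q\ge\prod(1-v_j)$ over these columns. Given their payoffs, the probability that at most $Cm$ other columns escape them is at most
$$e^{Cm}(1-Q+Q/e)^{n-r}\le e^{Cm+r}e^{-nQ/2}\le e^{Cm+r}(d-1)!\Big(\frac2{nQ}\Big)^{d-1}.$$
Using the gamma density of $-\ln v_j$ and the inequality $z/(1-e^{-z})\le1+z$,
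$$\mathbb E\big[(1-v_j)^{-(d-1)};\,j\text{ strong}\big]\le\frac{(1+m^{0.2})^d}{(d-1)!}=m^{-0.8m+o(m)}.$$
Summing over $r\ge2$ and the choice of strong columns gives $n^{-m}m^{-0.6m+o(m)}$, which is negligible. Since $K_1>k$ columns are dominated, there is exactly one strong column. Call it $b$.

Suppose $b$ fails to dominate $l$ other columns. Then $|U^C(A)|\ge l-k$.

- If $l>n/2$, Lemma 5(a) and (11) bound the probability by $m^{-(0.92+o(1))(m+n/2)}$. This is at most $n^{-m}$ for all $n\ge m/2$.
- If $m^{0.93}\le l\le n/2$, Lemma 5(b) and (11) bound it by $n^{-m}n^{O(K_1)}(Cm^{0.07}/K_1)^l$. The sum over these $l$ is negligible.

Thus some column dominates all but $m^{0.93}$ others on some set of $d$ rows. This event depends only on $\mathbf C$, and by Lemma 5(b) it has probability at most $n^{-m}e^{m^{0.94}}$. Solvability requires a dominated row on $B_1$, which has probability at most $m^22^{-|B_1|}$ given $\mathbf C$. So we may assume $|B_1|\le m^{0.95}$.

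Fewer than $k$ columns are dominated by columns other than $b$ on $A$, and hence on $[m]$. Therefore $b$ dominates all but $2m^{0.95}$ columns on $[m]$.

Suppose that $j$ dominates $j'$ on some set of $d$ rows, with $j,j'\ne b$. This is independent of the comparisons between $b$ and the remaining columns. By Lemma 5(b), the joint event has probability at most $n^{-m}e^{O(m^{0.96})}2^{-d}$, including all unions, and we discard it. A column dominating $b$ would dominate other columns as well. Hence
$$U^C(A')=\{j: b\text{ does not dominate }j\text{ on }A'\} \tag{12}$$
whenever $|A'|\ge m-K_1$.

*Step 2. The size of $B_1$.* For $K\le K_1$, let $E$ be the first $K$ deleted rows and let $B'=U^C([m]\setminus E)$. By (11), (12), and Lemma 5(b), the remaining games with $|B'|=l+1$ have probability at most
$$n^{-m}n^{O(K)}(Cm/l)^l\,K^{-l}. \tag{13}$$
The factor $K^{-l}$ comes from Row's payoffs on $B'$. We read $(Cm/l)^l$ as $1$ when $l=0$.

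Take $K=\sqrt{m/\ln m}$. Then (13) is at most $n^{-m}e^{C\sqrt{m\ln m}}2^{-l}$. The first deleted row is also dominated on $B_1\setminus B'$, which gives an independent factor $m^22^{-|B_1\setminus B'|}$. We may therefore assume
$$|B_1|\le\ell_1:=C\sqrt{m\ln m}$$
for a suitable $C$.

*Step 3. Row's benchmark.* Now take $K=\sqrt m/\ln^2m$, with the corresponding $E$ and $B'$. Put $\ell_0=\sqrt m/(\ln m)^{1/4}$.

For $l\le\ell_0$, (13) is at most $n^{-m}e^{o(\sqrt m)}$, which is negligible. So assume $|B'|>\ell_0$. For $\ell_0\le l\le\ell_1$, (13) is at most $n^{-m}e^{O(\ell_1\ln\ln m)}=n^{-m}m^{o(\ell_0)}$. An event is therefore negligible if it lowers Row's factor in (13) by $m^{-c\ell_0}$, even at an extra cost of $m^{O(K)}C^{\ell_1}$. This extra cost covers a union over subsets of $B'$. We use this observation three times.

(i) *Some row $a$ dominates at least $K/3$ rows on $B'$.* Otherwise, the stars recording (10) split into two groups with at least $K/3$ leaves each. Row's factor becomes $(K/3)^{-2l}$.

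(ii) *On every $B\subseteq B'$ of size $\ell_0$, fewer than $k_0=m^{0.4}$ rows other than $a$ are dominated by rows other than $a$.* Otherwise there are disjoint stars on $B$ that avoid $a$ and have $k_0$ leaves in total. At least $K/4$ rows dominated by $a$ on $B'$ lie outside these stars. By independence, Row's factor becomes $(K/4)^{-l}k_0^{-\ell_0}$. It follows by transitivity that $a$ itself is undominated on $B$.

(iii) *On every such $B$, more than $2m^{0.6}$ rows are not dominated by $a$.* By Lemma 5(b), the contrary has probability at most $m^{-0.8\ell_0}$. This replaces the factor $K^{-\ell_0}\ge m^{-0.5\ell_0}$ from the columns of $B$, while (i) supplies the factor from $B'\setminus B$.

Let $t^\circ$ be the last time with $|B_t|\ge\ell_0$, and put $B^\circ=B_{t^\circ}$. If the last row of $E$ is deleted at step $t$, then $B_{t+1}\subseteq B'\subseteq B_t$. Thus $t\le t^\circ$, all of $E$ is dominated on $B^\circ$, and $|B^\circ\cap B'|\ge\ell_0$.

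Let $X$ be the set of rows dominated on $B^\circ$ by a row other than $a$. Applying (ii) and (iii) inside $B^\circ\cap B'$ gives
$$|X|<k_0,\qquad a\notin X,\qquad|A_{t^\circ}|\ge m^{0.6}.$$
In particular, $a$ dominates at least $K/2$ rows on $B^\circ$.

We discard two further events. In both we use that $b$ dominates all but $\ell_1$ columns, which has probability at most $n^{-m}e^{O(\ell_1\ln m)}$.

The first event is $\sum_{j\in B^\circ}w_j>\ln^4m$. Given $\mathbf C$, the chance that some row dominates $K/2$ others on a subset of $B_1$ of such weight is at most $2^{\ell_1}m^{K+1}e^{-(K/2)\ln^4m}$. This makes the event negligible.

The second event is a domination on $A_{t^\circ}=U^R(B^\circ)$ between two columns other than $b$. Condition on $\mathbf R$, take a union over the $n^{O(\ell_1)}$ choices of $B^\circ$, $b$, and the pair, and use independence as in Step 1. The probability is at most $n^{-m}e^{O(\ell_1\ln m)}2^{-m^{0.6}}$. So we may assume that (12) holds for all $A_t$ with $t\le t^\circ$.

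*Step 4. Agreement.* Run the benchmark procedure with the rows of $X$ removed from the start. For $t\le t^\circ$, every row outside $X$ that $a$ does not dominate on $B_t$ belongs to $A_t$. With (12), induction shows that the column sets of this procedure lie in $B_t$ for all $t\le t^\circ+1$. It therefore reaches fewer than $\ell_0$ columns, of total weight at most $\ln^4m$. The same is true if we remove one more row other than $a$.

Suppose the full benchmark procedure first disagrees with the actual one at or before $B_{t^\circ+1}$. By (12), the disagreement is at some $A_t$ with $t\le t^\circ$. Then some $i'\in\hat A_t$ dominates some $i\in\hat A_t$ on $B_t$, where $i\in X$ and $i,i'\ne a$.

Consider the benchmark procedure in which $i$ and $i'$ are never deleted. It passes through $B_t$. Hence $i'$ dominates $i$ on the smallest of its column sets that has at least $\ell_0$ elements. That set does not depend on Row's payoffs in rows $i,i'$. Neither does the procedure with $X\cup\{i'\}$ removed. Given all other payoffs, the domination has probability at most $2^{-\ell_0}$.

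Apply Lemma 3(b) to the game without the rows $X\cup\{i'\}$, whose value of $S$ is smaller. A union over $a,b,X,i,i'$ bounds the probability of disagreement by
$$n^{-m}n^{O(k_0)}e^{2S}(2/3)^{\ell_0},$$
which is negligible. Take $t_0=t^\circ+1$. The last assertion of Lemma 3(b) lets us assume $Y_{t_0}\le0.01$. ∎

### A.4. Proofs of Theorems 1–3

*The first departure from the benchmarks.* Fix $a,b$ and $T\ge2$. Let $\mathcal H_T$ be the event that $\mathcal E_T$ holds, $Y_T\le0.01$, and at least one of the following occurs:
$$\text{(I) }|\hat B_T|=1,\qquad\text{(II) }U^R(\hat B_T)\ne\hat A_T,\qquad\text{(III) }U^C(\hat A_T)\ne\hat B_{T+1}.$$
We claim that
$$\mathbb E\big[(\tfrac32)^{|\hat B_T|}\Phi;\mathcal H_T\big]\le n^{-m}e^{2S+Cm^{0.1}}\,\mathbb W_T[\Phi]. \tag{14}$$

Put $k=|\hat B_T|$. In the original game, condition on $\mathbf C$, the weights, and $\hat A_1,\dots,\hat A_T$. The rows of $\hat A_T\setminus\{a\}$ are then independent. Each is conditioned only to beat $a$ somewhere on $\hat B_T$, an event of probability $1-e^{-Y_T}$.

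Event (II) requires a domination within $\hat A_T$ by a row other than $a$. One such row dominates another with conditional probability at most
$$2^{-k}\sum_{j\in\hat B_T}\frac{(1-e^{-w_j})^2}{(1-e^{-Y_T})^2}\le k2^{-k},$$
because both must beat $a$ in a common column. It dominates $a$ with conditional probability $\prod_{j\in\hat B_T}(1-e^{-w_j})/(1-e^{-Y_T})\le Y_T^{k-1}\le2^{1-k}$. So (I) or (II) has conditional probability at most $2m^32^{-k}$.

Event (III) depends only on $\mathbf C$ and the benchmark sets, so we may use the clocks. Condition on the blocks, their owners and thresholds, and the weights. The idle rows are then independent. Each has a clock with density proportional to $e^{-y}/(n-l(y))$, that is, with density $(1+o(1))e^{-y}$. Given its clock, Column's payoffs in that row are conditioned only on $b$ being best among at least $n-l$ specified columns.

Fix distinct columns $j\ne b$ and $j'$. In an idle row, $j$ beats $b$ with probability at most $1/(n-l)$. If both $j$ and $j'$ are below $b$, their order is uniform. Thus $c_{ij}<c_{ij'}$ with probability at least $0.49$, whatever the clock. Each idle row therefore lies in $\hat A_T$ and prevents $j$ from dominating $j'$ with probability at least $Y_T/3$. There are $(1-o(1))m$ idle rows, so (III) has conditional probability at most $n^2e^{-mY_T/4}$. Lemma 3(a) now gives (14).

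*Games in which Column leads.* In a game covered by Proposition 2, let $T\ge t_0$ be the first time that (I), (II), or (III) occurs. Then $\mathcal H_T$ holds, and the two procedures agree through $B_T$. There are only polynomially many choices of $a,b,T$. By (14) and Proposition 1(b),
$$\Pr(\text{solvable, Column leads})\le n^{-m}\exp\big(2S-\lambda_0\Omega(S)+o(m^{1/6})\big). \tag{15}$$

The factor $(3/2)^{|\hat B_T|}$ in (14) makes $|B_T|>m^{1/4}$ negligible. Hence we may assume $T\le T^*\le T+m^{1/4}$. By (14) and Proposition 1(a) and (c), for any fixed $\varepsilon'>0$ we may also assume
$$\sup_u\Big|N(u)-J\int_0^u\beta^{1/3}\Big|\le\varepsilon'm^{1/3}, \tag{16}$$
at the cost of an event of probability at most $e^{-cm^{1/6}}\pi(m,n)$. Since $N(S)=T-1$, equations (1) and (3) give the estimate of Theorem 1 for these games.

Given the blocks and weights, Hoeffding's inequality for the idle clocks shows that
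$$\big|\,|\hat A_t|/m-(1-e^{-Y_t})\,\big|\le\varepsilon'\quad\text{for all }t\le m,$$
except with probability $e^{-cm}$. Since $\Pr(|\hat B_1|\le m^{0.55})\le n^{-m}e^{o(m)}$, this exception is negligible.

Put $v_t=e^{-Y_t/2}$. By (3) and (16), $2t/m^{1/3}=\iota(\rho,v_t)+O(\varepsilon')$ for $t<T$. The inverse of $\iota(\rho,\cdot)$ is uniformly Lipschitz. This gives the curve $1-v^2$ up to step $T-1$, where $v_{T-1}=1-O(\varepsilon')$. Monotonicity covers odd iterations and later steps. With the bound on $|B_1|$ in Proposition 2, this proves Theorem 2 for these games.

*Games in which Row leads.* Return to $m\le n$, and take $K_1=m^{0.92}$. If Row leads, then $K_1$ rows are dominated on some set of $n-K_1$ columns. By Lemma 5(a) this has probability at most $m^{-(0.92+o(1))n}$, which is negligible when $n>2m$.

When $n\le2m$, apply the preceding argument with the players exchanged. Put $\Delta=n-m$. We have $m^{-n}\le n^{-m}e^{-\Delta(\ln m-1)}$, while $2S-\lambda_0\Omega(S)$ changes by only $O(\Delta/\sqrt m)$. So these games also satisfy the bound (15).

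If $\Delta\ge m^{1/6}$, their conditional probability is at most $e^{-m^{1/6}}$. If $\Delta<m^{1/6}$, then $\iota(n/m,v)n^{1/3}=(\iota(\rho,v)+o(1))m^{1/3}$ uniformly in $v$, so they obey the same estimates.

This proves Theorems 1 and 2. The claim about the expectation uses $I(m,n)\le2m$. Theorem 3 follows from (3), (15), and Proposition 1(a). ∎

### A.5. Proof of Theorem 4

The lower bound is the probability that Column has a dominant action.

For the upper bound, apply the increasing convex map $-\ln(1-P)$ to all payoffs. By Jensen's inequality this preserves every domination by a mixture (compare Weinstein, 2016). So we may assume that payoffs are standard exponentials.

Put $K=m/\ln m$ and $d=m-K$. List the deletions in order, and stop when one player has lost a set $E$ of $K$ actions. Let $B$ be the first $d$ remaining actions of the opponent. There are $n^{O(K)}$ choices of $(E,B)$. We write the argument for Row, as the one for Column is identical.

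No row in $E$ is a best response to any belief on $B$. For $j\in B$, let $i(j)$ be the best row of $E$ in column $j$. For each $i$ in the range of this map, let $a(i)\notin E$ be a best response to the uniform belief on $\{j:i(j)=i\}$. Summing the best-response inequalities gives
$$\sum_{j\in B}r_{a(i(j)),j}\ \ge\ \sum_{j\in B}\max_{i\in E}r_{ij}.$$

Fix one of the at most $n^K$ maps $a:E\to[m]\setminus E$. Given the rows in $E$, the left side is a sum of $d$ independent standard exponentials. The maximum of $K$ standard exponentials is distributed as a sum of independent exponentials with rates $1,\dots,K$. For $0<z<1$, the exponential Markov inequality therefore bounds the probability by
$$\left(\frac1{1-z}\prod_{k=1}^K\frac k{k+z}\right)^d\le\left(\frac{K^{-z}}{1-z}\right)^d,$$
where we used $1+z/k\ge(1+1/k)^z$. Taking $z=1-1/\ln K$ gives
$$\pi^{\rm mix}(m,n)\le n^{O(K)}\left(\frac{e\ln K}K\right)^{m-K}\le\left(\frac{C\ln^2m}m\right)^m.\qquad∎$$
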